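\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks[1]
\title[The continuum Hardy constant on product lattices]
{The continuum Hardy constant on product lattices:\\ a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Discretization may preserve the best constant of a Hardy inequality or lower it. We decide between these alternatives for all product lattices $\N^k\times\Z^{N-k}$ with $1\le k\le N$: the sharp inverse-square constant equals its continuum value $(N+2k-2)^2/4$ if and only if $N+k\le5$. This settles the twenty-seven cases that remained open. In particular, the discrete half-space has Hardy constant $N^2/4$ exactly up to dimension four. The proof rests on a monotonicity principle: adding a free coordinate cannot reduce the gap between the square roots of the two constants. We also show that on every such lattice the continuum constant, divided by $|x|^2-\lambda$, is an optimal Hardy weight for exactly one shift $\lambda$. The sign of this shift gives the classification, and the sharp inverse-square constant is attained exactly when $N+k\ge6$.
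\end{abstract}
\maketitle

\section{Introduction}

A lattice looks like Euclidean space on large scales, so a discrete Hardy inequality cannot have a better constant than its continuous model. Whether it has the same constant depends on all scales at once, and the answer changes with the dimension and the boundary.

Let $\N=\{1,2,\ldots\}$, and put $\Omega_{N,k}=\N^k\times\Z^{N-k}$ for $1\le k\le N$ and $\Omega_{N,0}=\Z^N\setminus\{0\}$. We regard functions on $\Omega_{N,k}$ as functions on $\Z^N$ that vanish elsewhere, and define
\[
 \E[u]=\sum_{i=1}^N\sum_{x\in\Z^N}|u(x+e_i)-u(x)|^2,\qquad
 \D[u]=\sum_{x\in\Omega_{N,k}}\frac{|u(x)|^2}{|x|^2},\qquad
 C_{N,k}=\inf_{u}\frac{\E[u]}{\D[u]}.
\]
The infimum runs over the nonzero elements of $C_c(\Omega_{N,k})$, the finitely supported functions. The corresponding constant of the cone $(0,\infty)^k\times\R^{N-k}$ was found by Su and Yang \cite{SuYang}. Sampling dilated test functions gives \cite[\S2.3]{Lizama}
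\begin{equation}\label{eq:upper}
 C_{N,k}\le A_{N,k}:=\frac{(N+2k-2)^2}{4}.
\end{equation}

The cases of equality are known at both ends of the family. For $k=0$ equality holds exactly when $N\le8$ \cite{Alpay,LizamaLow,Lizama}, and for $k=N$ exactly when $N\le2$ \cite{LizamaPositive}. In between, Lizama \cite{Lizama} found the leading behavior of $C_{N,k}$ as $N\to\infty$ and proved that \eqref{eq:upper} is strict for $N\ge9$ and for $(N,k)=(8,1)$. The other twenty-seven pairs with $1\le k<N\le8$ are left undecided in \cite[Table~2]{Lizama}. They include the half-plane and the three-dimensional half-space.

We decide all of them. From now on $1\le k\le N$.

\subsection{The classification}

\begin{theorem}[Complete classification]\label{thm:main}
For $1\le k\le N$,
\[
 C_{N,k}=A_{N,k}\quad\Longleftrightarrow\quad N+k\le5.
\]
\end{theorem}

The new sharp constants are
\[
 C_{2,1}=1,\qquad C_{3,1}=\frac94,\qquad C_{4,1}=4,\qquad C_{3,2}=\frac{25}4.
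\]
The inequality \eqref{eq:upper} is strict in the other twenty-three open cases. Table~\ref{tab:class} shows the resulting picture.

\begin{table}[ht]
\caption{The dimensions $N$ in which the continuum constant is preserved or lost. The column $k=0$ is known; the others are Theorem~\ref{thm:main}.}\label{tab:class}
\centering
\begin{tabular}{@{}lcccc@{}}
\toprule
 & $k=0$ & $k=1$ & $k=2$ & $k\ge3$\\\midrule
$C_{N,k}=A_{N,k}$ & $N\le8$ & $N\le4$ & $N\le3$ & none\\
$C_{N,k}<A_{N,k}$ & $N\ge9$ & $N\ge5$ & $N\ge4$ & all\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Optimal weights and extremizers}
A function $w\ge0$ is a \emph{Hardy weight} if $\E[u]\ge\sum w|u|^2$ on $C_c(\Omega_{N,k})$. Let $L$ be the Dirichlet lattice Laplacian, so that $\E[u]=\ip u{Lu}$. Following \cite{DFP,KPP}, a Hardy weight is \emph{optimal} if it has three properties. It is \emph{critical}: no other Hardy weight dominates it. It is \emph{null-critical}: the positive solution of $Lu=wu$, which criticality determines up to a factor, satisfies $\sum wu^2=\infty$. It is \emph{optimal near infinity}: for each $\eps>0$, the inequality with $(1+\eps)w$ fails outside every finite set.

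The continuum constant always belongs to an optimal weight, provided the denominator is shifted.

\begin{theorem}[Optimal radial weights]\label{thm:weight}
For every $1\le k\le N$ there is a unique real number $\lambda_{N,k}<k$ such that
\begin{equation}\label{eq:weight}
 w_{N,k}(x)=\frac{A_{N,k}}{|x|^2-\lambda_{N,k}}
\end{equation}
is an optimal Hardy weight on $\Omega_{N,k}$. It is positive if $N+k\le5$ and negative if $N+k\ge6$.
\end{theorem}

Thus the shift is never zero. Let $\mathcal H_{N,k}$ be the completion of $C_c(\Omega_{N,k})$ in the norm $\E^{1/2}$.

\begin{corollary}[Attainment]\label{cor:attain}
The constant $C_{N,k}$ is attained in $\mathcal H_{N,k}$ if and only if $N+k\ge6$. In that case the extremizers are the nonzero multiples of one strictly positive function.
\end{corollary}

\subsection{The method}
The number $\lambda_{N,k}$ is the ground energy of a Schr\"odinger operator in the Fourier variables. Our main tool compares these operators in consecutive dimensions.

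\begin{theorem}[Monotonicity in the dimension]\label{thm:mono}
For $1\le k\le N$,
\[
 \lambda_{N+1,k}\le\lambda_{N,k},\qquad
 \sqrt{C_{N+1,k}}\le\sqrt{C_{N,k}}+\tfrac12.
\]
In particular, $\sqrt{A_{N,k}}-\sqrt{C_{N,k}}$ is nondecreasing in $N$.
\end{theorem}

To prove it, we add a variable on the real line, where the cost can be computed exactly, and then wrap the line around the circle. Together with the known case $k=N\ge3$, the theorem reduces the classification to four signs:
\[
 \lambda_{4,1}>0>\lambda_{5,1},\qquad \lambda_{3,2}>0>\lambda_{4,2}.
\]
For the positive signs we use a separate comparison function on every coordinate line. A chord estimate reduces the verification to polynomials in one variable. For the negative signs we use an explicit singular trial function and a flux identity. The resulting integrals are bounded by a quadrature rule with an explicit error. This step uses a four-decimal table computed from Bessel functions; all other calculations are exact.

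\subsection{Relation to earlier work}
Lattice Hardy inequalities were studied through the Fourier transform by Kapitanski and Laptev \cite{KL} and by Gupta \cite{Gupta}. The closest work is \cite{LizamaPositive}, which treats $k=N$. It contains the exact dual formulation, the critical profile and its residual, the logarithmic cutoff, and the existence of a dual minimizer below the continuum constant. Section~\ref{sec:dual} adapts these devices to mixed boundary conditions and to a shift. For $k=N$ the critical profile alone decides the question; the four signs above require additional comparison and trial functions.

Coordinatewise comparison followed by summation of one-variable minorants is used by Alpay \cite{Alpay} on the punctured lattice. Section~\ref{sec:equality} follows a related plan in the Fourier variables, with different comparison functions. The link between a spectral threshold and attainment goes back to Brezis and Marcus \cite{BM}, and our proof of null-criticality adapts their subsolution argument. The optimal lattice weights of \cite{KPP,KellerLemm} are built from positive superharmonic functions such as the Green function. By contrast, \eqref{eq:weight} is radial and elementary apart from one number.

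Sections~\ref{sec:dual} and~\ref{sec:mono} introduce the dual problem and prove monotonicity. Sections~\ref{sec:equality} and~\ref{sec:strict} determine the signs and prove Theorem~\ref{thm:main}. Section~\ref{sec:optimal} treats optimality and attainment. The appendices contain the polynomial identities and the numerical table.

\section{The dual problem}\label{sec:dual}

The Fourier transform exchanges the roles of the energy and the weight. A shift of $|x|^2$ then becomes a spectral parameter.

\subsection{Duality}
Let $\M=\M_{N,k}=(0,\pi)^k\times(\R/2\pi\Z)^{N-k}$, and put
\[
 a=\frac{N+2k-2}4,\qquad s_i=\sin^2\frac{\theta_i}2,\qquad
 \sigma=\sum_{i=1}^Ns_i,\qquad p_i=\frac{s_i}\sigma,\qquad q=\sum_{i=1}^Np_i^2.
\]
Thus $A_{N,k}=4a^2$. The sine transform in the first $k$ variables and the Fourier transform in the others give a unitary map $u\mapsto\widehat u$ from $\ell^2(\Omega_{N,k})$ onto $L^2(\M)$. It satisfies
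\[
 \E[u]=4\int_\M\sigma|\widehat u|^2,\qquad
 \sum_x|x|^2|v(x)|^2=\int_\M|\nabla\widehat v|^2,
\]
and the last sum is finite exactly when $\widehat v\in H_0^1(\M)$. For $z>0$ set
\[
 Q_z[\psi]=\int_\M\Bigl(|\nabla\psi|^2-\frac{z^2}\sigma|\psi|^2\Bigr).
\]

\begin{lemma}\label{lem:duality}
Let $z>0$ and $\lambda<k$. Then $4z^2/(|x|^2-\lambda)$ is a Hardy weight if and only if $Q_z[\psi]\ge\lambda\|\psi\|_2^2$ for all $\psi\in C_c^\infty(\M)$.
\end{lemma}
\begin{proof}
Note that $|x|^2\ge k$ on $\Omega_{N,k}$. By density and Fatou's lemma, the two inequalities extend to $\ell^2$ and to $H_0^1(\M)$, respectively. Consider the assertion
\[
 4z^2|\ip uv|^2\le\E[u]\sum_x(|x|^2-\lambda)|v(x)|^2
 \qquad(u\in\ell^2,\ \widehat v\in H^1_0(\M)).
\]
Optimizing over $v$ shows that it is equivalent to the first inequality. Optimizing over $u$, with $\sup_{u\ne0}|\ip uv|^2/\E[u]=\int|\widehat v|^2/(4\sigma)$, shows that it is equivalent to the second.
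\end{proof}

We take
\begin{equation}\label{eq:lambda}
 \lambda_{N,k}=\inf\{Q_a[\psi]:\psi\in C_c^\infty(\M),\ \|\psi\|_2=1\}
\end{equation}
as the definition of the shift; Section~\ref{sec:optimal} shows that it has the property stated in Theorem~\ref{thm:weight}. It suffices to use real functions, and the infimum is the same over $H_0^1(\M)$. Testing with $S=\prod_{i\le k}\sin\theta_i$ gives $\lambda_{N,k}<k$. Lemma~\ref{lem:duality} and \eqref{eq:upper} yield the criterion
\begin{equation}\label{eq:criterion}
 C_{N,k}=A_{N,k}\quad\Longleftrightarrow\quad\lambda_{N,k}\ge0.
\end{equation}

\subsection{The critical profile}
Let $\nu_i=3$ for $i\le k$ and $\nu_i=1$ for $i>k$, so that $\sum\nu_i=4a+2$. Define
\[
 \J_\nu=s(1-s)\partial_s^2+\nu(\tfrac12-s)\partial_s,
\]
and let $\J$ be the sum of the operators $\J_{\nu_i}$ acting in the variables $s_i$. For a function $f$ of these variables, the chain rule gives
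\begin{equation}\label{eq:chain}
 \Delta(Sf)=S(\J-k)f,\qquad
 \J\sigma=2a+1-\sum_i\nu_is_i,\qquad |\nabla\sigma|^2=\sigma-q\sigma^2.
\end{equation}
Hence $F=S\sigma^{-a}$ satisfies
\begin{equation}\label{eq:R}
 -\frac{\Delta F}F=\frac{a^2}\sigma+R,\qquad
 R=k+a(a+1)q-a\sum_i\nu_ip_i.
\end{equation}
Integration by parts gives the ground-state identity
\begin{equation}\label{eq:gs}
 Q_a[F\phi]=\int_\M(|\nabla\phi|^2+R\phi^2)F^2
\end{equation}
for real Lipschitz $\phi$ with compact support in $\M$. Since $R$ is bounded, $\lambda_{N,k}$ is finite.

Let $\mu$ be the probability measure proportional to $S^2d\theta$. Under $\mu$ the $s_i$ are independent, with laws $\mu_{\nu_i}$ given by
\[
 d\mu_1=\frac{ds}{\pi\sqrt{s(1-s)}},\qquad d\mu_3=\frac8\pi\sqrt{s(1-s)}\,ds.
\]

\begin{lemma}\label{lem:trial}
For every real polynomial $P(s_1,\ldots,s_N)$,
\[
 \lambda_{N,k}\int P^2\sigma^{-2a}d\mu\le
 \mathcal T[P]:=\int(|\nabla P|^2+RP^2)\sigma^{-2a}d\mu.
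\]
\end{lemma}
\begin{proof}
Near $\theta=0$ we have $F^2=O(|\theta|^{2-N})$, so $F\in L^2$. A cutoff $\chi$ that is affine in $\log|\theta|$ on $\eps^2<|\theta|<\eps$ removes the origin at a cost $\int F^2|\nabla\chi|^2=O(1/|\log\eps|)$. Away from the origin, $F$ vanishes linearly on $\partial\M$, so a cutoff at distance $\delta$ from the boundary costs $O(\delta)$. Insert $P$ times both cutoffs in \eqref{eq:gs}, and let $\delta\to0$ and then $\eps\to0$.
\end{proof}

For example, $R=9/16$ when $N=k=1$, and therefore $\lambda_{1,1}=9/16$.

\begin{lemma}\label{lem:compact}
Every minimizing sequence for \eqref{eq:lambda} has a subsequence converging in $L^2(\M)$.
\end{lemma}
\begin{proof}
By \eqref{eq:chain}, the positive function $F_1=Fe^{-2\sqrt\sigma}$ satisfies $-\Delta F_1/F_1=a^2/\sigma+\frac12\sigma^{-1/2}+O(1)$. Its ground-state identity bounds $\int\sigma^{-1/2}|\psi_n|^2$ along the sequence. The mass near the origin is therefore uniformly small.

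Take smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$ and $\chi_2=0$ near the origin. Then
\[
 Q_a[\chi_1\psi_n]+Q_a[\chi_2\psi_n]
 =Q_a[\psi_n]+\int(|\nabla\chi_1|^2+|\nabla\chi_2|^2)|\psi_n|^2.
\]
The first term is bounded below, and $1/\sigma$ is bounded on the support of $\chi_2$. Thus $\chi_2\psi_n$ is bounded in $H_0^1$. Since the support of $\chi_1$ can be arbitrarily small, Rellich's theorem finishes the proof.
\end{proof}

\section{Monotonicity in the dimension}\label{sec:mono}

Adding a free coordinate increases $a$ by $1/4$. We extend an arbitrary trial function so that the stronger potential pays for the added energy.

\begin{proposition}\label{prop:extension}
Let $z>0$ and let $\psi\in C_c^\infty(\M_{N,k})$ be real. There is $\Psi\in H_0^1(\M_{N+1,k})$ such that
\[
 \|\Psi\|_2=\|\psi\|_2,\qquad Q_{z+1/4}[\Psi]\le Q_z[\psi].
\]
\end{proposition}
\begin{proof}
\emph{Step 1: add a variable on the line.}
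Put $b=z+1/4$. For $\sigma>0$ and $t\in\R$, let
\[
 \Sigma=\sigma+\frac{t^2}4,\qquad g(\sigma,t)=c\,\sigma^z\Sigma^{-b}.
\]
The integral $\int_\R g^2dt$ is finite because $4b>1$, and it is independent of $\sigma$ by scaling. Choose $c>0$ so that it equals one. Since $\partial_\sigma g=(z/\sigma-b/\Sigma)g$, differentiating the normalization gives
\begin{equation}\label{eq:normal}
 \int_\R g\,\partial_\sigma g\,dt=0,\qquad b\int_\R\frac{g^2}\Sigma\,dt=\frac z\sigma.
\end{equation}
Also $(\partial_tg)^2=b^2(\Sigma-\sigma)\Sigma^{-2}g^2$, and so
\[
 \sigma(\partial_\sigma g)^2+(\partial_tg)^2-\frac{b^2}\Sigma g^2
 =\Bigl(\frac{z^2}\sigma-\frac{2zb}\Sigma\Bigr)g^2.
\]
By \eqref{eq:normal}, the integral of the right side is $-z^2/\sigma$.

Set $\Phi(\theta,t)=\psi(\theta)g(\sigma(\theta),t)$. The mixed term in $|\nabla_\theta\Phi|^2$ has zero integral in $t$, again by \eqref{eq:normal}. Using $|\nabla\sigma|^2\le\sigma$, we obtain
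\begin{equation}\label{eq:line}
 \int_{\M_{N,k}\times\R}\Bigl(|\nabla\Phi|^2-\frac{b^2}{\Sigma}\Phi^2\Bigr)\le Q_z[\psi].
\end{equation}

\emph{Step 2: wrap the line around the circle.}
Define
\[
 \Psi(\theta,t)=\Bigl(\sum_{n\in\Z}\Phi(\theta,t+2\pi n)^2\Bigr)^{1/2}.
\]
This function is periodic in $t$ and has compact support in $\M_{N+1,k}$. It is Lipschitz, being the norm of a smooth $\ell^2$-valued function, and $\|\Psi\|_2=\|\psi\|_2$. The convexity inequality for gradients, which here is just Cauchy--Schwarz, gives
\[
 |\nabla\Psi(\theta,t)|^2\le\sum_n|\nabla\Phi(\theta,t+2\pi n)|^2.
\]
Finally, $\sin^2(t/2)\le(t+2\pi n)^2/4$ for every $n$, so
\[
 \frac{\Psi(\theta,t)^2}{\sigma+\sin^2(t/2)}\ge
 \sum_n\frac{\Phi(\theta,t+2\pi n)^2}{\sigma+(t+2\pi n)^2/4}.
\]
After integration over one period, $Q_b[\Psi]$ is at most the left side of \eqref{eq:line}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
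The choice $z=a$ gives the first inequality. If $2z>\sqrt{C_{N,k}}$, Lemma~\ref{lem:duality} provides $\psi$ with $Q_z[\psi]<0$. Then $Q_{z+1/4}[\Psi]<0$, and the same lemma gives $\sqrt{C_{N+1,k}}<2z+\frac12$. Let $2z$ decrease to $\sqrt{C_{N,k}}$. The last assertion follows from $\sqrt{A_{N+1,k}}=\sqrt{A_{N,k}}+\frac12$.
\end{proof}

\section{The range of equality}\label{sec:equality}

For $(N,k)=(4,1)$ and $(3,2)$, the residual $R$ changes sign. We replace $F$ by one-dimensional comparison functions whose parameters depend on the remaining coordinates. These functions need not be restrictions of a single function on $\M$.

\subsection{Comparison along coordinate lines}
Fix $\nu\in\{1,3\}$, $r>0$, and real numbers $\gamma$ and $c<1$. For $0\le s\le1$, write
\[
 \sigma=r+s,\qquad p=\frac s\sigma,\qquad b=a-r\gamma,\qquad h(s)=\sigma^{-b}(1-cs),
\]
and define
\begin{equation}\label{eq:t}
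 t_\nu(r,s)=-\frac{\J_\nu h}h-\frac{a\nu}{2\sigma}+\frac{a(a+1)s}{\sigma^2}.
\end{equation}
Below, $\gamma$ and $c$ are rational functions of $r$, chosen separately for $\nu=1$ and $\nu=3$.

\begin{lemma}\label{lem:lines}
Let $N\ge2$ and $r_i=\sigma-s_i$. For every $\psi\in C_c^\infty(\M)$,
\[
 Q_a[\psi]\ge\int_\M T|\psi|^2,\qquad T=k+\sum_{i=1}^Nt_{\nu_i}(r_i,s_i).
\]
\end{lemma}
\begin{proof}
On a line in the direction $\theta_i$, the number $r_i$ is constant, and it is positive on almost every line. Apply the one-dimensional ground-state identity with the positive function $h(s_i)\sin\theta_i$ if $i\le k$, and with the smooth positive periodic function $h(s_i)$ if $i>k$. This gives
\[
 \int|\partial_{\theta_i}\psi|^2d\theta_i\ge
 \int\Bigl(\mathbf1_{\{i\le k\}}-\frac{\J_{\nu_i}h}h\Bigr)|\psi|^2d\theta_i.
\]
Integrate in the other variables, sum over $i$, and use
\[
 \sum_i\Bigl(\frac{a\nu_i}{2\sigma}-\frac{a(a+1)s_i}{\sigma^2}\Bigr)
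 =\frac{a(2a+1)-a(a+1)}\sigma=\frac{a^2}\sigma.\qedhere
\]
\end{proof}

\subsection{An endpoint criterion}
We compare $t_\nu$ with a function of the form
\begin{equation}\label{eq:m}
 m(s)=m_0-m_1p-m_2s+m_3s^2,\qquad m_0=\frac\nu2(c-\gamma).
\end{equation}
The choice of $m_0$ makes the two agree at $s=0$. Put $\xi=\gamma-c$, $G=\gamma(2a+1-r\gamma)$, and
\begin{equation}\label{eq:KU}
\begin{aligned}
 K&=a(a+1)-(1+r)G,\\
 U_0&=\Bigl(1+\frac\nu2\Bigr)(\gamma+rc^2)-a\nu+m_1+2a\xi+r(\nu\xi-\xi^2+m_2),\\
 U_1&=\frac{a(a+1)}{(1+r)^2}-\frac{\nu(a-r\gamma/2)-m_1}{1+r}
       -\frac{\nu c}{2(1-c)}-m_0+m_2-m_3.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:endpoint}
Suppose that $U_0\ge0$, $U_1\ge0$, and one of the following holds:
\begin{enumerate}
\item[(i)] $c=m_2=m_3=0$;
\item[(ii)] $K\ge0$, $0\le c<1$, $m_3\ge0$, and $cm_2+m_3\ge cm_3(r+2)$.
\end{enumerate}
Then $t_\nu(r,s)\ge m(s)$ on $[0,1]$. At $s=1$ the difference equals $U_1$.
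\end{lemma}
\begin{proof}
We have $b(b+1)=a(a+1)-rG$ and $r(1-s)/\sigma=1-(1+r)p$. Differentiating $h$ therefore gives
\[
 t_\nu=Kp^2+(G-\nu b)p-\frac\nu2\gamma(1-p)
 +\frac c{1-cs}\bigl[\nu(\tfrac12-s)-2bp(1-s)\bigr].
\]
With $E=G-\nu b+\nu\gamma/2+m_1$, it follows that
\begin{equation}\label{eq:factor}
 (1-cs)(t_\nu-m)=\frac p\sigma\bigl[Ks(1-cs)+\sigma V(s)\bigr],
\end{equation}
where
\[
 V(s)=E(1-cs)-2bc(1-s)+(r+s)\Bigl[\frac\nu2c^2-\nu c+(1-cs)(m_2-m_3s)\Bigr].
\]
Substitution shows that $V(0)=U_0$ and $t_\nu(r,1)-m(1)=U_1$.

In case (i), $t_\nu-m=p(Kp+U_0)$. The second factor is affine in $p$ and nonnegative at both ends of the range $0\le p\le1/(1+r)$.

In case (ii), the cubic $V$ lies above its chord, because
\[
 V(s)-(1-s)V(0)-sV(1)=s(1-s)\bigl[cm_2+m_3-cm_3(r+1+s)\bigr]\ge0.
\]
Thus $V(s)\ge sV(1)$, and the bracket in \eqref{eq:factor} is at least $s[K(1-c)+\sigma V(1)]$. This is nonnegative if $V(1)\ge0$. Otherwise it is at least
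\[
 s\bigl[K(1-c)+(1+r)V(1)\bigr]=s(1-c)(1+r)^2U_1\ge0.\qedhere
\]
\end{proof}

\subsection{The two extreme cases}

\begin{table}[ht]
\caption{Comparison data. In each row $0<r\le N-1$ and $c=\gamma+2m_0/\nu$. We have $a=1$ in the first two rows and $a=5/4$ in the last two.}\label{tab:data}
\centering
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{@{}ccccccc@{}}
\toprule
$(N,k)$ & $\nu$ & $\gamma$ & $m_0$ & $m_1$ & $m_2$ & $m_3$\\\midrule
$(4,1)$ & $1$ & $\dfrac{50+r}{75(1+r)}$ & $\dfrac1{75}$ & $\dfrac3{50}$ & $\dfrac13$ & $\dfrac18$\\
$(4,1)$ & $3$ & $\dfrac{588-200r+25r^2}{900}$ & $-\dfrac{49}{50}+\dfrac r3-\dfrac{r^2}{24}$ & $\dfrac3{50}$ & $0$ & $0$\\
$(3,2)$ & $1$ & $\dfrac{14+3r-r^2}{20(1+r)}$ & $\dfrac1{20}+\dfrac r{40}$ & $\dfrac9{20}$ & $\dfrac{21}{50}$ & $0$\\
$(3,2)$ & $3$ & $\dfrac{20}{25+19r}$ & $-\dfrac45+\dfrac{21r}{100}$ & $\dfrac9{20}$ & $\dfrac{47}{200}$ & $0$\\
\bottomrule
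\end{tabular}
\end{table}

\begin{proposition}\label{prop:positive}
One has $\lambda_{4,1}>0$ and $\lambda_{3,2}>0$.
\end{proposition}
\begin{proof}
\emph{Step 1: bound each coordinate.}
Use the data in Table~\ref{tab:data}. Appendix~\ref{app:poly} verifies the hypotheses of Lemma~\ref{lem:endpoint} in every row, with $U_1>0$. Hence $t_\nu-m$ is a nonnegative rational function of $(r,s)$ that does not vanish identically. It is positive almost everywhere.

\emph{Step 2: add the bounds.}
Recall that $\sum p_i=1$. For $(4,1)$ we have $r_1=s_2+s_3+s_4$, and almost everywhere
\[
 T>1-\frac{49}{50}+\frac3{75}-\frac3{50}+\frac{r_1}3-\frac{r_1^2}{24}
 +\sum_{j=2}^4\Bigl(\frac{s_j^2}8-\frac{s_j}3\Bigr)
 =\frac18\Bigl(\sum_{j=2}^4s_j^2-\frac{r_1^2}3\Bigr)\ge0.
\]
For $(3,2)$ we have $r_3=s_1+s_2$ and $r_1+r_2=r_3+2s_3$, and almost everywhere
\[
 T>2-\frac85+\frac1{20}-\frac9{20}
 +\Bigl(\frac{21}{100}+\frac1{40}-\frac{47}{200}\Bigr)r_3
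 +\Bigl(\frac{42}{100}-\frac{21}{50}\Bigr)s_3=0.
\]

\emph{Step 3: pass to the infimum.}
By Lemma~\ref{lem:compact}, some minimizing sequence converges in $L^2$ and almost everywhere to a function $\psi$ of norm one. Lemma~\ref{lem:lines} and Fatou's lemma give $\lambda_{N,k}\ge\int T|\psi|^2>0$.
\end{proof}

\section{The range of strict inequality}\label{sec:strict}

By Lemma~\ref{lem:trial}, the shift is negative as soon as $\mathcal T[P]<0$ for one polynomial $P$. A constant suffices for $k=N\ge3$. For $(5,1)$ and $(4,2)$ we use a polynomial that distinguishes the two kinds of coordinates.

\subsection{The fully positive lattices}
The next bound is a form of the integrated residual estimate in \cite[\S3]{LizamaPositive}. We include a short proof.

\begin{lemma}\label{lem:orthant}
For $k\ge3$, one has $\lambda_{k,k}\le(14-5k)/16<0$.
\end{lemma}
\begin{proof}
Let $\mathbb E$ denote expectation for the probability measure proportional to $\sigma^{-2a}\mu$. Given $U=s_1+s_2$ and $s_3,\ldots,s_k$, the variable $\zeta=(s_1-s_2)/U$ has density proportional to
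\[
 \sqrt{1-\zeta^2}\,\sqrt{\bigl((2-U)^2-U^2\zeta^2\bigr)_+}\,.
\]
The first factor alone gives second moment $1/4$, and the second factor is nonincreasing in $\zeta^2$. By Chebyshev's integral inequality, the conditional second moment is at most $1/4$. Hence $\mathbb E(p_1-p_2)^2\le\frac14\mathbb E(p_1+p_2)^2$, that is, $3\,\mathbb Ep_1^2\le5\,\mathbb Ep_1p_2$. Symmetry and $(\sum p_i)^2=1$ now give $\mathbb Eq\le5/(3k+2)$. Since $a+1=(3k+2)/4$,
\[
 \mathbb ER\le k+\frac{5a}4-3a=\frac{14-5k}{16}.
\]
Apply Lemma~\ref{lem:trial} with $P=1$.
\end{proof}

\subsection{A flux identity}
We first isolate the contribution of the singular point to $\mathcal T[P]$.

\begin{lemma}\label{lem:flux}
For every real polynomial $P$,
\[
 \Gamma(2a)\,\mathcal T[P]=J_1-J_2-B,
\]
where
\[
 J_1=\Gamma(2a)\int\frac{P\,(k-\J)P}{\sigma^{2a}}\,d\mu,\qquad
 J_2=a^2\Gamma(2a)\int\frac{qP^2}{\sigma^{2a}}\,d\mu,\qquad
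 B=\frac{4^kP(0)^2}{2\pi^{N/2}}.
\]
\end{lemma}
\begin{proof}
By Dirichlet's integral, the density of $\sigma$ under $\mu$ is asymptotic at zero to $\rho\,\sigma^{2a}$, where $\rho=4^k\pi^{-N/2}/\Gamma(2a+1)$. Formula \eqref{eq:chain} gives
\[
 S^{-2}\operatorname{div}\Bigl(\frac{S^2P^2\nabla\sigma}{\sigma^{2a+1}}\Bigr)
 =\frac{\nabla\sigma\cdot\nabla(P^2)}{\sigma^{2a+1}}
 +\frac{P^2}{\sigma^{2a}}\Bigl((2a+1)q-\sum_i\nu_ip_i\Bigr).
\]
Integrate with respect to $\mu$ over $\{\sigma>\eps\}$. There is no flux through $\partial\M$, where $S=0$. On $\{\sigma=\eps\}$ we have $|\nabla\sigma|^2=\eps+O(\eps^2)$, so by the coarea formula the outward flux tends to $-\rho P(0)^2$. This is therefore the integral of the right side over $\M$.

A second integration by parts, with boundary term $O(\eps)$, gives
\[
 \int\frac{|\nabla P|^2}{\sigma^{2a}}\,d\mu
 =-\int\frac{P\J P}{\sigma^{2a}}\,d\mu
 +a\int\frac{\nabla\sigma\cdot\nabla(P^2)}{\sigma^{2a+1}}\,d\mu.
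\]
When we combine the two identities with \eqref{eq:R}, the terms in $\sum\nu_ip_i$ cancel. We obtain
\[
 \mathcal T[P]=\int\bigl[P(k-\J)P-a^2qP^2\bigr]\sigma^{-2a}d\mu-a\rho P(0)^2.
\]
Multiply by $\Gamma(2a)$.
\end{proof}

\subsection{Separation of the variables}
The powers of $\sigma$ can be replaced by sums of exponentials, with a relative error that is uniform up to the singularity. This use of the trapezoidal rule is standard; see \cite{BeylkinMonzon}.

\begin{lemma}\label{lem:quadrature}
For every $\sigma>0$,
\[
 \Bigl|\frac{\log2}{\Gamma(m)}\sum_{j\in\Z}(2^j\sigma)^me^{-2^j\sigma}-1\Bigr|
 \le\begin{cases}0.0005,&0<m\le3,\\0.0035,&0<m\le5.\end{cases}
\]
\end{lemma}
\begin{proof}
Put $y_n=2\pi n/\log2$. By Poisson summation, the left side is at most
$2\sum_{n\ge1}|\Gamma(m+iy_n)|/\Gamma(m)$. Each quotient increases with $m$, since
$|\Gamma(m+iy)|/\Gamma(m)=\prod_{l\ge0}(1+y^2/(m+l)^2)^{-1/2}$. For integer $m$,
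\[
 |\Gamma(m+iy)|^2=\frac{\pi y}{\sinh\pi y}\prod_{l=1}^{m-1}(l^2+y^2).
\]
The term $n=1$ contributes less than $0.00042$ for $m=3$ and less than $0.00331$ for $m=5$. In both cases the other terms add up to less than $10^{-6}$.
\end{proof}

\begin{proposition}\label{prop:negative}
One has $\lambda_{5,1}<0$ and $\lambda_{4,2}<0$.
\end{proposition}
\begin{proof}
\emph{Step 1: choose the trial function.}
Let
\begin{equation}\label{eq:P}
 P=\Bigl(1+\beta\prod_{i\le k}s_i\Bigr)\Bigl(1+\alpha\prod_{j>k}(1-s_j)\Bigr),\qquad
 (\alpha,\beta)=\begin{cases}(4/5,\,2/5),&(N,k)=(5,1),\\(3/2,\,1/2),&(N,k)=(4,2).\end{cases}
\end{equation}
Both $P$ and $(k-\J)P$ are affine in each $s_i$, so their extreme values occur at vertices of $[0,1]^N$. At those vertices,
\[
 1\le P\le\frac{15}4,\qquad
 0\le\Bigl(k-\frac{3\beta}2-\frac\alpha2\Bigr)P\le(k-\J)P\le\frac{27}2.
\]
Consequently $0\le P(k-\J)P\le51$ everywhere.

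\emph{Step 2: replace the integrals by sums.}
For $\tau>0$ define
\begin{equation}\label{eq:f}
\begin{aligned}
 f_1(\tau)&=\tau^{2a}\int e^{-\tau\sigma}P(k-\J)P\,d\mu,\\
 f_2(\tau)&=\frac{a\,\tau^{2a+2}}{4a+2}\int e^{-\tau\sigma}P^2\sum_is_i^2\,d\mu,
\end{aligned}
\end{equation}
and put $Z_l=\sum_{j\in\Z}f_l(2^j)$. Both integrands are nonnegative, and $2a\in\{5/2,3\}$. Lemma~\ref{lem:quadrature}, applied with $m=2a$ and $m=2a+2$, gives
\[
 \frac{J_1-J_2}{\log2}\le\frac{Z_1}{0.9995}-\frac{Z_2}{1.0035}.
\]

\emph{Step 3: compare with the flux.}
The integrals in \eqref{eq:f} are sums of products of one-dimensional Bessel integrals. They are evaluated in Appendix~\ref{app:bessel}, which gives
\begin{equation}\label{eq:Z}
 \begin{aligned}
 Z_1&<1.053,& Z_2&>0.522&&\text{for }(5,1),\\
 Z_1&<12.48,& Z_2&>5.2&&\text{for }(4,2).
 \end{aligned}
\end{equation}
In these two cases we obtain, respectively,
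\[
 \frac{J_1-J_2}{\log2}<0.5334<0.5344<\frac{6.48}{\pi^{5/2}\log2},\qquad
 \frac{J_1-J_2}{\log2}<7.305<7.308<\frac{50}{\pi^2\log2}.
\]
The last member of each chain is $B/\log2$. Thus $\mathcal T[P]<0$ by Lemma~\ref{lem:flux}, and Lemma~\ref{lem:trial} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $N+k\le5$, then either $k=1$ and $N\le4$, or $k=2$ and $N\le3$. Proposition~\ref{prop:positive} and Theorem~\ref{thm:mono} give $\lambda_{N,k}>0$.

If $N+k\ge6$, then $k=1$ and $N\ge5$, or $k=2$ and $N\ge4$, or $N\ge k\ge3$. Proposition~\ref{prop:negative}, Lemma~\ref{lem:orthant} and Theorem~\ref{thm:mono} give $\lambda_{N,k}<0$. The criterion \eqref{eq:criterion} completes the proof.
\end{proof}

\section{Optimal weights and attainment}\label{sec:optimal}

We now return to the lattice. Write $A=A_{N,k}$, $\lambda=\lambda_{N,k}$, $\varrho(x)=|x|^2-\lambda$ and $w=A/\varrho$. By Lemma~\ref{lem:duality}, the form
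\[
 \mathfrak h[u]=\E[u]-\sum_xw(x)|u(x)|^2
\]
is nonnegative on $\ell^2(\Omega_{N,k})$. The following standard observation will be used twice.

\begin{lemma}\label{lem:null}
If $0\le u_n\in\ell^2$, $\mathfrak h[u_n]\to0$ and $u_n\to u$ pointwise, then $Lu=wu$, and $u$ is either zero or strictly positive.
\end{lemma}
\begin{proof}
Cauchy--Schwarz for $\mathfrak h$ gives $|(L-w)u_n(x)|^2\le\mathfrak h[\delta_x]\,\mathfrak h[u_n]\to0$. If $u(x)=0$, the equation forces $u$ to vanish at all neighbors of $x$. The domain is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
\emph{Step 1: criticality.}
By Lemma~\ref{lem:compact}, choose a minimizing sequence $\psi_n$ for \eqref{eq:lambda} that converges in $L^2$ to some $\widehat v\ne0$. Define $u_n,v_n\in\ell^2$ by $\widehat v_n=\psi_n$ and $\widehat u_n=a^2\psi_n/\sigma$. With $\eps_n=Q_a[\psi_n]-\lambda\to0$, we have
\[
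 \E[u_n]=A\ip{u_n}{v_n},\qquad \sum\varrho|v_n|^2=\ip{u_n}{v_n}+\eps_n.
\]
Expanding the square gives
\[
 A^{-1}\mathfrak h[u_n]+\sum\varrho^{-1}|u_n-\varrho v_n|^2=\eps_n.
\]
Both terms are nonnegative. Hence $|u_n|\to u_*:=\varrho|v|$ pointwise, and $\mathfrak h[|u_n|]\le\mathfrak h[u_n]\to0$. By Lemma~\ref{lem:null}, $u_*$ is a strictly positive solution of $Lu_*=wu_*$. If $w'\ge w$ is a Hardy weight, then $(w'-w)(x)|u_n(x)|^2\le\mathfrak h[u_n]$ for every $x$. In the limit, $w'=w$.

\emph{Step 2: subsolutions at infinity.}
Let $H(x)=x_1\cdots x_k$, $g(x)=|x|^{-t}$ and $h_t=Hg$. With $g_i^\pm=g(x\pm e_i)$, for large $|x|$ we have
\[
 \frac{Lh_t}H=\sum_{i=1}^N(2g-g_i^+-g_i^-)-\sum_{i\le k}\frac{g_i^+-g_i^-}{x_i}.
\]
Expand $g_i^\pm=(|x|^2+1\pm2x_i)^{-t/2}$. The odd part contains the factor $x_i$, so the expansion is uniform up to the boundary. Since $w=4a^2|x|^{-2}+O(|x|^{-4})$, we find
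\[
 (L-w)h_t=\Bigl(-\frac{(t-2a)^2}{|x|^2}+O(|x|^{-4})\Bigr)h_t,
\]
uniformly for $2a\le t\le2a+1$. For $0<\eps\le1$ put $\varphi_\eps=h_{2a+\eps}+h_{2a+1}$. As $h_{2a+\eps}\le|x|h_{2a+1}$, there is $r_0>\sqrt k$, independent of $\eps$, such that $(L-w)\varphi_\eps\le0$ for $|x|>r_0$.

\emph{Step 3: null-criticality.}
Choose $c>0$, independent of $\eps$, with $c\varphi_\eps\le u_*$ for $|x|\le r_0$. The function $f=(c\varphi_\eps-u_*)_+$ vanishes there and satisfies $(L-w)f\le0$ on all of $\Omega_{N,k}$. Let $\chi_n(x)=\min\{1,(2-|x|/n)_+\}$. Summing over unordered edges,
\[
 \mathfrak h[\chi_nf]=\sum\chi_n^2f\,(L-w)f
 +\sum_{\{x,y\}}f(x)f(y)\bigl(\chi_n(x)-\chi_n(y)\bigr)^2.
\]
The first sum is nonpositive. The second is $O(n^{-2\eps})$, because $f^2=O(|x|^{2-N-2\eps})$. Since $f$ has a zero, Lemma~\ref{lem:null} gives $f=0$. Letting $\eps\to0$, we obtain $u_*\ge cH|x|^{-2a}$. The function $H^2|x|^{-4a-2}$ is homogeneous of degree $-N$, so $\sum wu_*^2=\infty$.

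\emph{Step 4: the remaining assertions.}
The dilated test functions that prove \eqref{eq:upper} eventually vanish on any given finite set, and $|x|^2w(x)\to A$. Thus $w$ is optimal near infinity. The weights $A/(|x|^2-\lambda')$ increase strictly with $\lambda'<k$, so at most one of them is critical. The sign of $\lambda$ was found in the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:attain}]
The inequality with weight $w$ shows that $C=C_{N,k}>0$. It identifies $\mathcal H_{N,k}$ with a space of functions and extends to that space. If $N+k\le5$, then $w>C|x|^{-2}$ everywhere, so there is no extremizer.

Let $N+k\ge6$, so that $C<A$. Take a minimizing sequence with $\D[u_n]=1$ that converges weakly in $\mathcal H_{N,k}$ to $u$, and put $z_n=u_n-u$. Then
\[
 C=\E[u]+\E[z_n]+o(1),\qquad 1=\D[u]+\D[z_n]+o(1).
\]
Since $z_n\to0$ pointwise and $|x|^2w(x)\to A$, we have $\E[z_n]\ge\sum w|z_n|^2=A\D[z_n]+o(1)$. It follows that
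\[
 C\ge\E[u]+A(1-\D[u])\ge C\D[u]+A(1-\D[u]).
\]
As $\D[u]\le1$, this forces $\D[u]=1$ and $\E[u]=C$.

The modulus of an extremizer is again an extremizer. It solves $L|u|=C|x|^{-2}|u|$, and so it has no zero. The extremizers, together with zero, form the null space of a nonnegative quadratic form. A linear space whose nonzero elements never vanish has dimension at most one.
\end{proof}

\appendix
\section{Verification of the endpoint conditions}\label{app:poly}

We insert the rows of Table~\ref{tab:data} into \eqref{eq:KU}. The second row falls under case (i) of Lemma~\ref{lem:endpoint}, and the others fall under case (ii).

\subsection{The pair $(4,1)$ with $\nu=1$}
Here $0<r\le3$ and $c=(52+3r)/(75(1+r))\in(0,1)$. Since $cr\le1$ and $m_2\ge2m_3$, the last condition in (ii) holds. Moreover,
\begin{align*}
 5625(1+r)K&=r(2275-125r+r^2),\\
 11250(1+r)^2U_0&=75+r(679-3130r+3469r^2),\\
 600(1+r)^2(23+72r)U_1&=1719+r(19126-23977r+7812r^2).
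\end{align*}
The first expression is positive. The quadratic in the second line exceeds $-28$ everywhere and is positive for $r\ge1$. The quadratic in the third line has negative discriminant.

\subsection{The pair $(4,1)$ with $\nu=3$}
Here $c=0$. With $d=3-r\in[0,3)$,
\begin{align*}
 810000\,U_0&=r\bigl[23481+12450d+d^2(54350-2500d-625d^2)\bigr]>0,\\
 600(1+r)^2U_1&=24-200r+601r^2-325r^3+50r^4\\
 &=50\Bigl(r^2-\frac{13}4r+\frac23\Bigr)^2+\frac{149}{24}r^2+\frac{50}3r+\frac{16}9>0.
\end{align*}

\subsection{The pair $(3,2)$ with $\nu=1$}
Here $0<r\le2$ and $c=(8+3r)/(10(1+r))\in(0,1)$. With $g=(14+3r-r^2)/20$,
\[
 K=\frac{45}{16}-\frac72g+\frac r{1+r}g^2.
\]
For $r\le1$ we have $g\le4/5$, so $K\ge1/80$. For $r\ge1$ we have $4/5\le g\le13/16$, so $K\ge-1/32+8/25>0$. Next,
\begin{gather*}
 U_0=r\Bigl[\frac38\Bigl(\frac1{1+r}-\frac25\Bigr)^2+\frac{74-24r-r^2}{400}\Bigr]>0,\\
 400(1+r)^2(2+7r)U_1=306+r(3083-1742r+466r^2-140r^3).
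\end{gather*}
On $[0,2]$ the last cubic is at least $3083-1742r+186r^2\ge343$.

\subsection{The pair $(3,2)$ with $\nu=3$}
Let $0<r\le2$, $\ell=25+19r$ and $n=2750+3845r-399r^2>0$. Then
\[
 150\,\ell c=1000-995r+399r^2,\qquad 16\,\ell^2K=5(25-26r+273r^2).
\]
Both quadratics have negative discriminant, and $c<\gamma<1$. We have $45000\,\ell^2U_0=q_1+r^3q_2$, where
\[
 q_1=937500-2559375r+1812750r^2,\qquad
 q_2=16320900-9204930r+477603r^2.
\]
The discriminant of $q_1$ is negative, and $q_2>0$ on $[0,7/4]$. On $[7/4,2]$ we have $q_1>2\cdot10^6$ and $r^3q_2\ge8q_2(2)=-1428384$. Thus $U_0>0$. Finally,
\begin{gather*}
 400(1+r)^2\ell n\,U_1=56250-580875r+r^2q_3,\\
 q_3=21811020+43775331r-1106364r^2-11712246r^3+636804r^4.
\end{gather*}
Using $r^2\le2r$ and $r^3\le4r$, we get $q_3\ge21811020-5286381r>10^7$. The quadratic $56250-580875r+10^7r^2$ has negative discriminant, so $U_1>0$.

\section{Evaluation of the two sums}\label{app:bessel}

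We prove \eqref{eq:Z}. Put $l=N-k$ and
\[
 x_i=\int s^ie^{-\tau s}d\mu_3,\qquad y_{ij}=\int s^i(1-s)^je^{-\tau s}d\mu_1.
\]
Since $-\J_3s=3(s-\frac12)$ and $-\J_1(1-s)=(1-s)-\frac12$, inserting \eqref{eq:P} in \eqref{eq:f} gives
\[
 f_1=\tau^{2a}(kd_0n_0+d_1n_0+d_0n_1),\qquad
 f_2=\frac{a\,\tau^{2a+2}}{4a+2}(d_2n_0+d_0n_2),
\]
where
\begin{align*}
 d_0&=x_0^k+2\beta x_1^k+\beta^2x_2^k,\\
 d_1&=3k\bigl[\beta x_1^{k-1}(x_1-\tfrac12x_0)+\beta^2x_2^{k-1}(x_2-\tfrac12x_1)\bigr],\\
 d_2&=k\bigl[x_0^{k-1}x_2+2\beta x_1^{k-1}x_3+\beta^2x_2^{k-1}x_4\bigr],\\
 n_0&=y_{00}^l+2\alpha y_{01}^l+\alpha^2y_{02}^l,\\
 n_1&=l\bigl[\alpha y_{01}^{l-1}(y_{01}-\tfrac12y_{00})+\alpha^2y_{02}^{l-1}(y_{02}-\tfrac12y_{01})\bigr],\\
 n_2&=l\bigl[y_{00}^{l-1}y_{20}+2\alpha y_{01}^{l-1}y_{21}+\alpha^2y_{02}^{l-1}y_{22}\bigr].
\end{align*}
Here $x_i=8y_{i+1,1}$, and Euler's beta integral gives the positive series
\[
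 y_{ij}=e^{-\tau}\sum_{n\ge0}\frac{(\frac12)_i(\frac12)_{j+n}}{(i+j+n)!}\,\frac{\tau^n}{n!}.
\]
Equivalently, $y_{ij}=(-\partial_\tau)^i(1+\partial_\tau)^j\bigl[e^{-\tau/2}I_0(\tau/2)\bigr]$. This is a finite combination of the modified Bessel functions $e^{-\tau/2}I_n(\tau/2)$, whose expansions for large argument are given with error bounds in \cite[\S10.40]{DLMF}. Table~\ref{tab:bessel} lists the resulting values.

\begin{table}[ht]
\caption{Values of $f_1(2^j)$ and $f_2(2^j)$. A row with a range of indices gives the sum over that range. Each entry above the totals has absolute error less than $10^{-4}$.}\label{tab:bessel}
\centering
\begin{tabular}{@{}crrrr@{}}
\toprule
 & \multicolumn{2}{c}{$(N,k)=(5,1)$} & \multicolumn{2}{c}{$(N,k)=(4,2)$}\\
$j$ & $f_1$ & $f_2$ & $f_1$ & $f_2$\\\midrule
$-20,\ldots,-2$ & 0.0377 & 0.0005 & 0.0674 & 0.0003\\
$-1$ & 0.0957 & 0.0059 & 0.3062 & 0.0065\\
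$0$ & 0.2077 & 0.0401 & 1.1683 & 0.0836\\
$1$ & 0.2639 & 0.1197 & 2.6317 & 0.5338\\
$2$ & 0.2074 & 0.1473 & 3.1224 & 1.3413\\
$3$ & 0.1184 & 0.1008 & 2.2778 & 1.3702\\
$4$ & 0.0601 & 0.0541 & 1.3583 & 0.8713\\
$5$ & 0.0300 & 0.0276 & 0.7456 & 0.4828\\
$6$ & 0.0150 & 0.0139 & 0.3914 & 0.2539\\
$7,\ldots,20$ & 0.0149 & 0.0139 & 0.4047 & 0.2627\\\midrule
Total & 1.0508 & 0.5238 & 12.4738 & 5.2064\\
\bottomrule
\end{tabular}
\end{table}

It remains to control the indices $|j|>20$. They can be dropped from $Z_2$, since $f_2\ge0$ and we need only a lower bound. For $Z_1$, the inequalities $\sin(\theta/2)\ge\theta/\pi$ on $[0,\pi]$ and $\sqrt{1-s}\le1$ give
\[
 y_{00}\le\min\{1,\tau^{-1/2}\},\qquad x_0\le\min\{1,3\tau^{-3/2}\}.
\]
Since $P(k-\J)P\le51$,
\[
 f_1(\tau)\le51\,\tau^{2a}x_0^ky_{00}^l\le\min\{51\,\tau^{2a},\,459/\tau\},
 \qquad\sum_{|j|>20}f_1(2^j)<0.0005.
\]
Each total in Table~\ref{tab:bessel} has error less than $0.001$. Hence $Z_1<1.0523$ and $Z_2>0.5228$ for $(5,1)$, while $Z_1<12.4753$ and $Z_2>5.2054$ for $(4,2)$. These bounds imply \eqref{eq:Z}.

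\begin{thebibliography}{99}
\bibitem{Alpay} N. Alpay, \emph{Sharp discrete Hardy constants in low dimensions}, arXiv:2610.05421 (2026).
\bibitem{BeylkinMonzon} G. Beylkin and L. Monz\'on, \emph{Approximation by exponential sums revisited}, Appl. Comput. Harmon. Anal. \textbf{28} (2010), 131--149.
\bibitem{BM} H. Brezis and M. Marcus, \emph{Hardy's inequalities revisited}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{25} (1997), 217--237.
\bibitem{DFP} B. Devyver, M. Fraas and Y. Pinchover, \emph{Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon}, J. Funct. Anal. \textbf{266} (2014), 4422--4489.
\bibitem{Gupta} S. Gupta, \emph{Hardy and Rellich inequality on lattices}, Calc. Var. Partial Differential Equations \textbf{62} (2023), Paper No.~81.
\bibitem{KL} L. Kapitanski and A. Laptev, \emph{On continuous and discrete Hardy inequalities}, J. Spectr. Theory \textbf{6} (2016), 837--858.
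\bibitem{KellerLemm} M. Keller and M. Lemm, \emph{Optimal Hardy weights on the Euclidean lattice}, Trans. Amer. Math. Soc. \textbf{376} (2023), 6033--6062.
\bibitem{KPP} M. Keller, Y. Pinchover and F. Pogorzelski, \emph{Optimal Hardy inequalities for Schr\"odinger operators on graphs}, Comm. Math. Phys. \textbf{358} (2018), 767--790.
\bibitem{LizamaLow} C. Lizama, \emph{Sharp discrete Hardy constants in dimensions three and four and strict upper bounds from dimension nine}, arXiv:2608.30831 (2026).
\bibitem{LizamaPositive} C. Lizama, \emph{Hardy inequalities on the positive integer lattice: a dimensional transition}, arXiv:2610.32858 (2026).
\bibitem{Lizama} C. Lizama, \emph{Hardy transitions on product lattices}, arXiv:2611.02206 (2026).
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.
\bibitem{SuYang} D. Su and Q.-H. Yang, \emph{On the best constants of Hardy inequality in $\R^{n-k}\times(\R_+)^k$ and related improvements}, J. Math. Anal. Appl. \textbf{389} (2012), 48--53.
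\end{thebibliography}
\end{document}
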